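\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\La}{\Lambda}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ext}{\mathrm{Ext}}
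\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Higher extensions of uniform $F$-crystals\\ and syntomic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an affine log smooth scheme of characteristic $p$, syntomic cohomology computes the extension groups of uniform $F$-crystals in all degrees. With finite coefficients, the same holds on every smooth quasi-projective scheme.
\end{abstract}

{\bf Contents}

\medskip

\S\ref{s:intro}. Introduction.

\S\ref{s:unif}. Uniform $F$-crystals.

\S\ref{s:dR}. De Rham complexes.

\S\ref{s:syn}. Syntomic complexes and extension groups.

\S\ref{s:aff}. Affine schemes.

\S\ref{s:qp}. Quasi-projective schemes.

\S\ref{s:cpl}. Complements.

\section{Introduction}\label{s:intro}

Let $X$ be a log smooth scheme over a perfect field of characteristic $p$. To a uniform $F$-crystal $D$ on $X$, Kato attaches a syntomic complex $\cS(D)$. He proves (\cite{Ka} Theorem 4.8) that the canonical map
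$$c^n:\Ext^n(\one,D)\to H^n(X,\cS(D))$$
is bijective for $n=0,1$. Here $\Ext$ is taken in the exact category of uniform $F$-crystals, whose objects are locally free of finite rank. This paper treats all $n$, with no restriction on $p$, on the Hodge weights, or on the Newton polygons.

We prove that $c^n$ is bijective for every $n$ if $X$ is affine (Theorem \ref{thmA}). If $X$ is smooth and quasi-projective, we prove that $c^n$ is bijective with coefficients in $\Z/p^m$, so that the failure of $c^n$ to be bijective is determined by $c^n\otimes\Q$ (Theorem \ref{thmB}). We deduce that the maps $c^n$ themselves are bijective for all abelian varieties, and for all smooth curves except the projective curves of genus zero (Theorem \ref{thmC}). The hypotheses cannot be dropped. On $\bP^1$, the map $c^2$ is not surjective and $c^3$ is not injective. The statement with finite coefficients fails for $\bP^1$ with one logarithmic point, and for a smooth complete non-projective threefold.

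Sections 2 and 3 collect what we need from \cite{Ka} and \cite{O}. In Section 4 we state the two main theorems and reduce them to killing cohomology classes by embedding $D$ in a larger uniform $F$-crystal. The difficulty is that the larger crystal must have finite rank and a constant Hodge polygon. Such crystals are constructed in Sections 5 and 6, by two different methods. Section 7 contains the applications and counterexamples.

Syntomic cohomology is by definition a derived $\Hom$ in larger categories of $F$-gauges (\cite{Bh}, \cite{La}). This does not say whether its classes are represented by exact sequences of vector bundles. The closest results on that question known to us are rational and in mixed characteristic. Pentland \cite{Pe} compares syntomic cohomology with extensions of crystalline local systems in degree one, and in all degrees over the ring of integers of a $p$-adic field (following Hauck for $\Z_p$). He also observes that the comparison fails in degree two on $\bP^1$. The failure of surjectivity in \ref{exP1} is the analogue of his example. Theorem \ref{thmA} can be viewed as a crystalline counterpart of Achinger's theorem \cite{Ac} that affine schemes of characteristic $p$ are $K(\pi,1)$.

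Several ideas below come from earlier work. Comparing $\Ext$ groups by effacement is classical (see for example \cite{Be}). The crystals of Section 5 are modelled on the logarithm sheaves of Beilinson and Deligne and on the crystalline period rings, and the cancellation of the deep part of the Nygaard filtration in \ref{pfA} is familiar from \cite{BMS}. Section 6 uses Ogus's $F$-spans \cite{O}, the filtered Poincar\'e lemma of \cite{BO}, and Jouanolou's device.

\section{Uniform $F$-crystals}\label{s:unif}

\begin{para}\label{not}
Fix a perfect field $k$ of characteristic $p>0$, with trivial log structure, and put $W=W(k)$. Throughout, $X$ is a log smooth fs log scheme of finite type over $k$, with Frobenius $F$. Sheaves and cohomology are taken on the \'etale site, and $\omega^q$ denotes logarithmic $q$-forms. When we call $X$ \emph{smooth}, its log structure is trivial.

An $F$-crystal is a crystal $D$ on $X/W$, locally free of finite rank, with an isomorphism $\Phi:F^*D_\Q\to D_\Q$. The unit object is $\one$, and $D(r)=(D,p^{-r}\Phi)$.

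An \emph{embedded situation} is a closed immersion of $X$ in a log smooth $p$-adic formal scheme $Y$ over $W$ with a Frobenius lifting $\sigma$. It is a \emph{lifted situation} if $X=Y\otimes k$. We write $D_Y$ for the value of $D$ on the PD envelope of $X$ in $Y$, and $D_X$ for its value on $X$. Put
$$\eta:D_Y\to\sigma^*D_Y,\ x\mapsto 1\otimes x,\qquad \varphi=\Phi\eta,\qquad
M^r(D)_Y=\{x\in\sigma^*D_Y\mid \Phi x\in p^rD_Y\}.$$
\end{para}

\begin{para}\label{adapted}
One calls $D$ \emph{uniform} if the image of each $M^r(D)_Y$ in $F^*D_X$ is locally a direct summand. By \cite{Ka} 2.9, an equivalent condition is the following. Locally in one (or every) lifted situation, there are a base $(x_i)$ of $\sigma^*D_Y$ and integers $r_i$ such that $(p^{-r_i}\Phi x_i)$ is a base of $D_Y$. We call $(x_i)$ an \emph{adapted base}, with weights $r_i$.

The Hodge filtration of $D_X$ is the filtration by subbundles such that $F^*\fil^rD_X$ is spanned by the $x_i$ with $r_i\ge r$ (\cite{Ka} 2.17). Uniformity and the Hodge filtration are compatible with tensor products, duals and pullbacks. Every $F$-crystal on $\Spec k$ is uniform. We denote the category of uniform $F$-crystals by $\cU(X)$.
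\end{para}

\begin{para}\label{exact}
A sequence $0\to D'\to D\to D''\to0$ in $\cU(X)$ is \emph{exact} if it induces exact sequences on all the $M^r$ (\cite{Ka} 2.19). We then call $D'\to D$ an \emph{inflation}.

In a lifted situation, consider the pair of lattices $(D_Y,\Phi\sigma^*D_Y)$ in $D_Y[1/p]$. The sequence is exact if and only if the corresponding sequence of pairs is locally split by $\cO_Y$-linear maps. Indeed, if it is exact, we get a splitting by lifting each member $x_i$ of an adapted base for $D''$ to $M^{r_i}(D)_Y$. The converse is clear.

Uniformity passes to direct summands of pairs. It follows that $\cU(X)$ is an exact category, that tensor products and pullbacks are exact, and that \emph{a morphism is an inflation if it locally has a linear retraction which respects both lattices}.
\end{para}

\section{De Rham complexes}\label{s:dR}

\begin{para}
Let $D\in\cU(X)$. In an embedded situation, $\DR(D)$ is the de Rham complex of $D_Y$. The subcomplex $M^r\DR(D)$ of the de Rham complex of $\sigma^*D_Y$ is given in degree $q$ by
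$$\{x\in p^qM^{r-q}(D)_Y\otimes\omega_Y^q\mid \nabla x\in p^{q+1}M^{r-q-1}(D)_Y\otimes\omega_Y^{q+1}\}.$$
For $r\ll0$ it does not depend on $r$, and is written $M^{-\infty}\DR(D)$. A morphism of embedded situations induces quasi-isomorphisms on all these complexes (\cite{Ka} 3.1.1, 3.5). We extend $\eta$ and $\varphi$ to de Rham complexes by letting them act as $\sigma^*$ on forms.

In a lifted situation, put $A^r(D)_Y=\eta^{-1}M^r(D)_Y$. We use the following result of Ogus and Kato (\cite{Ka} 3.7, 3.8, 3.11, 3.14).
\end{para}

\begin{prop}\label{recall}
In a lifted situation, $A^r(D)_Y$ is locally free of finite rank, its image in $D_X$ is $\fil^rD_X$, and $\nabla A^r(D)_Y\subset A^{r-1}(D)_Y\otimes\omega^1_Y$. If $A^r\DR(D)$ denotes the complex $(A^{r-q}(D)_Y\otimes\omega_Y^q)_q$, then $\eta:A^r\DR(D)\to M^r\DR(D)$ is a quasi-isomorphism.
\end{prop}

In particular $\eta:\DR(D)\to M^{-\infty}\DR(D)$ is a quasi-isomorphism in every embedded situation.

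\begin{rem}
The proof of transversality in \cite{Ka} uses Lemma 3.17 there, according to which $p^{-1}\sigma^*$ carries a base of $\omega^1_Y$ to a base. In general this holds only on a dense open subset. (The exterior product of the images is generically non-zero, since the Cartier operator takes it to a generator.) That suffices for transversality, because $X$ is reduced and $\sigma^*D_Y/M^{r-1}(D)_Y$ is locally a sum of modules $\cO_Y/p^j$.
\end{rem}

\begin{para}\label{seq}
Let $C^r$ be $A^r\DR(D)$ or $M^r\DR(D)$, and let $C^{-\infty}$ be its value for $r\ll0$. This complex has no $p$-torsion, and a section $x$ of it lies in $C^r$ if and only if $px\in C^{r+1}$. Hence $\bar C^r:=C^r/pC^{r-1}$ is the image of $C^r$ in $C^{-\infty}/p$, and we have exact sequences
\begin{gather}
0\to C^{r-1}/C^r\xrightarrow{\ p\ }C^r/C^{r+1}\to\bar C^r/\bar C^{r+1}\to0,\label{seq1}\\
0\to C^{r-1}/C^r\xrightarrow{\ p\ }C^r/pC^r\to\bar C^r\to0.\label{seq2}
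\end{gather}

For a filtered $\cO_X$-module $E$ with an integrable connection satisfying Griffiths transversality, put
$$\Fil^r(E)=(\fil^{r-q}E\otimes\omega_X^q)_q,\qquad \Gr^r(E)=\Fil^r(E)/\Fil^{r+1}(E).$$
If $C^r=A^r\DR(D)$, then $\bar C^r=\Fil^r(D_X)$ by \ref{recall}.
\end{para}

\begin{lem}\label{sheaves}
In an embedded situation, let $C^r=M^r\DR(D)$. Locally on $X$ there are isomorphisms $\cH^q(\bar C^r)\cong\cH^q(\Fil^r(D_X))$, functorial in $D$. For $q=0$ they glue to a global isomorphism.
\end{lem}

\begin{proof}
Choose locally a lifted situation $Y'$, and compare $Y$ and $Y'$ through $Y\times Y'$. As $\bar C^r$ is quasi-isomorphic to the cone of $p:C^{r-1}\to C^r$, the first assertion follows from \ref{recall}. In degree zero the comparison maps commute with restriction to $F^*D_X$. So this restriction maps $\cH^0(\bar C^r)$ isomorphically onto the image of $\cH^0(\Fil^r(D_X))$ under the injection $\eta:D_X\to F^*D_X$. This description does not involve $Y'$.
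\end{proof}

\begin{para}\label{koszul}
We write $x^{[j]}$ for divided powers and use multi-indices. For a vector bundle $V$ and $j>0$, the divided power Koszul complex
$$0\to\Gamma^jV\to\Gamma^{j-1}V\otimes V\to\Gamma^{j-2}V\otimes\textstyle\bigwedge^2V\to\dots\to\bigwedge^jV\to0$$
is locally split exact. This is clear in rank one, and follows in general by taking tensor products. It gives the following form of the filtered Poincar\'e lemma (compare \cite{BO} \S6).
\end{para}

\begin{lem}\label{poincare}
Let $X$ be smooth, with \'etale coordinates $x_1,\dots,x_d$. Let $E$ be a filtered quasi-coherent module with a quasi-nilpotent integrable connection satisfying Griffiths transversality. Give $E\langle\xi_1,\dots,\xi_d\rangle$ the connection with $\nabla\xi_i=-dx_i$ and the filtration $\fil^r=\bigoplus_I(\fil^{r-|I|}E)\,\xi^{[I]}$. Then $\Fil^r(E\langle\xi\rangle)$ is exact in positive degrees.
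\end{lem}

\begin{proof}
Let $\nabla_i$ be the action of $\partial/\partial x_i$ on the coefficients $E$. The operator $\tau=\sum_I\xi^{[I]}\nabla^I$ is locally a finite sum on each section. It preserves the filtration, and so does its inverse $\sum_I(-\xi)^{[I]}\nabla^I$. Moreover
$$(\nabla_i-\partial/\partial\xi_i)\circ\tau=-\tau\circ\partial/\partial\xi_i.$$
So the complex is isomorphic to the sum over $j\ge0$ of the tensor products over $k$ of $\fil^{r-j}E$ with the $j$-th Koszul complex of $k^d$.
\end{proof}

\section{Syntomic complexes and extension groups}\label{s:syn}

\begin{para}\label{S}
In an embedded situation, put $\psi_r=p^{-r}\eta\Phi:M^r\DR(D)\to M^{-\infty}\DR(D)$. Kato's complex $\cS(D)$ is the mapping fiber of
$$1-\psi_0:M^0\DR(D)\to M^{-\infty}\DR(D).$$
In a lifted situation it is quasi-isomorphic to the mapping fiber of
$$1-\varphi:A^0\DR(D)\to\DR(D).$$
In general it is defined by descent from a hypercovering by embedded situations (\cite{Ka} 4.1, 4.2, 4.6). We write $\cS(D)/p^m$ for $\cS(D)\otimes^L\Z/p^m$.
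\end{para}

\begin{para}\label{cn}
In the bounded derived category of the exact category $\cU(X)$, put
$$\Ext^n(D',D)=\Hom(D',D[n]),\qquad
\Ext^n(D',D;\Z/p^m)=\Hom\bigl(D',\mathrm{Cone}(D\xrightarrow{p^m}D)[n]\bigr).$$
The first group is the Yoneda group of $n$-fold extensions. Both groups are unchanged if $(D',D)$ is replaced by $(\one,D'^*\otimes D)$, so we take $D'=\one$.

Fix a hypercovering and use Godement resolutions. Then $R\Gamma(X,\cS(-))$ is an additive functor to complexes. For an exact sequence $0\to D'\to D\to D''\to0$, the cone of $\cS(D')\to\cS(D)$ maps quasi-isomorphically to $\cS(D'')$ (\cite{Ka} 3.27, 4.3). So the functor extends to a triangulated functor on $D^b(\cU(X))$. Evaluation at $1\in H^0(X,\cS(\one))$ defines
$$c^n:\Ext^n(\one,D)\to H^n(X,\cS(D)),\qquad
c^n_m:\Ext^n(\one,D;\Z/p^m)\to H^n(X,\cS(D)/p^m).$$
On a Yoneda extension, $c^n$ is the composite of the connecting homomorphisms. Theorem 4.8 of \cite{Ka} states that $c^0$ and $c^1$ are bijective for all $X$ and $D$.
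\end{para}

\begin{thm}\label{thmA}
Let $X$ be affine and log smooth. For every uniform $F$-crystal $D$ and every $n\ge0$, the map $c^n$ is an isomorphism
$$\Ext^n(\one,D)\cong H^n(X,\cS(D)).$$
\end{thm}

By \ref{S}, and because affine schemes form a base of the \'etale site, this has the following consequence.

\begin{cor}
If $X$ is affine, then $\Ext^n$ vanishes on $\cU(X)$ for $n>\dim X+1$. For any log smooth $X$ and any $n$, the sheaf associated with $U\mapsto\Ext^n_{\cU(U)}(\one,D|_U)$ is $\cH^n(\cS(D))$.
\end{cor}

\begin{thm}\label{thmB}
Let $X$ be smooth and quasi-projective, and let $D$ be a uniform $F$-crystal.

(1) For all $n\ge0$ and $m\ge1$, the map $c_m^n$ is an isomorphism
$$\Ext^n(\one,D;\Z/p^m)\cong H^n(X,\cS(D)/p^m).$$

(2) There is a long exact sequence
$$\dots\to\Ext^n(\one,D)\to H^n(X,\cS(D))\oplus\Ext^n(\one,D)_\Q\to H^n(X,\cS(D))_\Q\to\Ext^{n+1}(\one,D)\to\cdots.$$
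\end{thm}

\begin{para}\label{eff}
Call a functor $T$ from $\cU(X)$ to abelian groups \emph{effaceable} if every element of $T(D)$ is killed by some inflation $D\to E$. If $T'\to T\to T''$ is exact and $T'$, $T''$ are effaceable, then so is $T$, as one sees by composing two inflations.

For $n\ge1$ the functor $\Ext^n(\one,-)$ is effaceable, since a Yoneda extension is killed by its first arrow. Hence so are $\Ext^n(\one,-)_\Q$, $\Ext^n(\one,-;\Z/p^m)$ and $H^1(X,\cS(-))$.
\end{para}

\begin{lem}\label{delta}
Let $c:(T^n)_{n\ge0}\to(H^n)_{n\ge0}$ be a morphism of cohomological $\delta$-functors on $\cU(X)$, bijective in degree zero. If $T^n$ and $H^n$ are effaceable for all $n\ge1$, then $c$ is bijective in all degrees.
\end{lem}

\begin{proof}
We use induction on $n$. An element of $H^n(D)$ is the boundary of an element of $H^{n-1}(E/D)$ for some inflation $D\to E$. This gives surjectivity. Let $x\in T^n(D)$ satisfy $c(x)=0$, and write $x=\partial y$ with $y\in T^{n-1}(E/D)$. Then $c(y)$ comes from $H^{n-1}(E)$. By induction $y$ comes from $T^{n-1}(E)$, so $x=0$.
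\end{proof}

\begin{para}\label{reduce}
We shall prove the following two statements, in \ref{propA} and \ref{propB}.

\medskip

(a) If $X$ is affine, then $H^n(X,\cS(-))$ is effaceable for $n\ge2$.

(b) If $X$ is smooth and quasi-projective, then $H^n(X,\cS(-)/p)$ is effaceable for $n\ge1$.

\medskip

Theorem \ref{thmA} follows from (a), \ref{eff} and \ref{delta}. Induction on $m$ extends (b) to $\cS(-)/p^m$. The map $c^0_m$ is bijective by the five lemma, since $c^0$ and $c^1$ are. So \ref{delta} gives \ref{thmB} (1). Passing to the limit over $m$, we get a map between the long exact sequences for the coefficients $\Z_p\to\Q_p\to\Q_p/\Z_p$ which is bijective on every third term. The associated Mayer--Vietoris sequence is \ref{thmB} (2).
\end{para}

\section{Affine schemes}\label{s:aff}

In this section $X$ is affine. Statement \ref{reduce} (a) follows from a more precise result.

\begin{prop}\label{propA}
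There are inflations $\one\to B_N$ in $\cU(X)$, for $N\ge0$, with the following property. If $D\in\cU(X)$ and $\fil^{-N}D_X=D_X$, then
$$H^n(X,\cS(D\otimes B_N))=0\quad\text{for all }n\ge2.$$
\end{prop}

The proof occupies \ref{forms}--\ref{pfA}. As $X$ is affine, there is a global lifted situation $(Y,\sigma)$ (\cite{KFI} \S3). Put $R=\cO(Y)$, and write $\omega^q$ for the finite projective $R$-module $\Gamma(Y,\omega_Y^q)$. Let $\zeta=p^{-1}\sigma^*:\omega^1\to\omega^1$. We apply $d$ and $\zeta$ to matrices entry by entry.

\begin{lem}\label{forms}
For some $l$ there are columns $w\in(\omega^1)^l$, $b\in R^l$ and a matrix $g_0\in GL_l(R)$ such that the entries of $w$ generate $\omega^1$ and
$$g_0w=\zeta(w)-db.$$
\end{lem}

\begin{proof}
Take a finite family $\alpha$ of generators of $\omega^1$, and a finite family $f$ in $R$ which generates the $k$-algebra $R/p$. Consider the submodule of $\omega_X^1$ generated by $\zeta(\alpha)$ and $df$. Locally it contains $\zeta(\beta)$ for every form $\beta$, and $du$ for every function $u$. For a local section $t$ of the log structure of $Y$ we have $\sigma^*t=t^p(1+pu)$ for some $u$, whence
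$$\zeta(d\log t)\equiv d\log t+du\pmod p.$$
So this submodule is $\omega_X^1$. By Nakayama's lemma, $\zeta(\alpha)$ and $df$ generate $\omega^1$.

Put $w'=(\alpha,0)$ and $b'=(0,-f)$. Then $w'$ and $v'=\zeta(w')-db'=(\zeta(\alpha),df)$ are generating families of the same length. Each is a matrix multiple of the other, so each of the steps
$$(w',0)\mapsto(w',v')\mapsto(0,v')\mapsto(v',0)$$
is effected by an invertible matrix. Take $w=(w',0)$ and $b=(b',0)$.
\end{proof}

\begin{para}
We now find $g\in GL_l(R)$ and an $l\times l$ matrix $\gamma$ over $\omega^1$ such that
\begin{equation}\label{eqs}
dg+g\gamma=p\,\zeta(\gamma)g,\qquad gw+db=\zeta(w)+p\,\zeta(\gamma)b.
\end{equation}
Since $\omega^1$ is projective and generated by $w$, there is a linear map $\rho:(\omega^1)^l\to M_l(R)$ with $\rho(\beta)w=\beta$. For any $\gamma$, the matrix
$$g=g_0+p\,\rho(\zeta(\gamma)b)$$
is invertible and satisfies the second equation. With this $g$, the map $\gamma\mapsto g^{-1}(p\,\zeta(\gamma)g-dg)$ takes congruences modulo $p^j$ to congruences modulo $p^{j+1}$. Its fixed point satisfies the first equation.
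\end{para}

\begin{para}\label{B}
Let $B=R\langle L_1,\dots,L_l\rangle$ be the divided power polynomial ring, and let $B_N$ be spanned by the $L^{[I]}$ with $|I|\le N$. Define a connection on $B[1/p]$, compatible with products, and a $\sigma$-linear ring endomorphism by
$$\nabla L=\gamma L+w,\qquad \varphi(L)=p(gL+b).$$
Both preserve $B_N$, since $p^j/j!\in p\Z_p$ for $j\ge1$. The equations \eqref{eqs} say that $\nabla\varphi=(\varphi\otimes\sigma^*)\nabla$.

The connection is integrable. Indeed, its curvature $\kappa$ is an $R$-linear derivation, and
$$pg\,\kappa(L)=\kappa(\varphi L)=(\varphi\otimes\sigma^*)\kappa(L).$$
On $\omega^2$ the map $\sigma^*$ is divisible by $p^2$. So if $\kappa(L)$ is divisible by $p^j$, it is divisible by $p^{j+1}$. Hence $\kappa=0$.

The elements $(gL)^{[I]}$ with $|I|\le N$ also form a base of $B_N$, and $\nabla(gL)\equiv gw\pmod p$ by \eqref{eqs}. Thus $B_N/p$ is a successive extension of trivial connections. So $\nabla$ is quasi-nilpotent, and $B_N$ is a crystal. Let $\Phi$ be the linearization of $\varphi$.
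\end{para}

\begin{lem}\label{Bprop}
$B_N$ is a uniform $F$-crystal, and $\one\to B_N$ is an inflation. For $j\le N$, the complex $\Gr^j(B_{N,X})$ is locally the sum of a vector bundle in degree zero and a split exact complex.
\end{lem}

\begin{proof}
The elements $(\eta L-pb)^{[I]}$, $|I|\le N$, form a base of $\sigma^*B_N$, and $\Phi$ takes them to $p^{|I|}(gL)^{[I]}$. This is an adapted base. The constant term is a retraction of $\one\to B_N$ which respects both lattices, so \ref{exact} applies.

Modulo $p$ the adapted base is $(\eta(L^{[I]}))_I$. Hence $\fil^jB_{N,X}$ is spanned by the $L^{[I]}$ with $|I|\ge j$. Put $T=\bigoplus_i\cO_XL_i$. For $j\le N$, the complex $\Gr^j(B_{N,X})$ is therefore the Koszul complex
$$\Gamma^jT\to\Gamma^{j-1}T\otimes\omega_X^1\to\Gamma^{j-2}T\otimes\omega_X^2\to\cdots$$
of the surjection $T\to\omega^1_X$, $L_i\mapsto w_i$. Write $T=T'\oplus\omega_X^1$. The complex becomes the sum over $i\ge0$ of the tensor products of $\Gamma^{j-i}T'$ with the $i$-th Koszul complex of $\omega_X^1$. Now apply \ref{koszul}.
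\end{proof}

\begin{para}\label{pfA}
We finish the proof of \ref{propA}. Put $E=D\otimes B_N$. The complex $\Gr^r(E_X)$ has a finite filtration with quotients $\gr^sD_X\otimes\Gr^{r-s}(B_{N,X})$, where $s\ge-N$. Since $X$ is affine, \ref{Bprop} gives
\begin{equation}\label{higgs}
H^n(X,\Gr^r(E_X))=0\quad\text{for }n\ge1,\ r\le0.
\end{equation}

Write $C^r=A^r\DR(E)$. Then $\cS(E)/p$ is the mapping fiber of $1-\varphi:C^0/pC^0\to\DR(E)/p$. As $\varphi(C^1)\subset p\,\DR(E)$, this map takes the subcomplex $C^1/pC^0$ isomorphically onto $\Fil^1(E_X)$. Dividing by these two subcomplexes, we find that $\cS(E)/p$ is quasi-isomorphic to the mapping fiber of a map
$$C^0/C^1\longrightarrow(\DR(E)/p)/\Fil^1(E_X).$$
The target is a finite successive extension of the $\Gr^r(E_X)$ with $r\le0$. So is the source, by \eqref{seq1}. By \eqref{higgs} neither has cohomology in positive degrees. Thus $H^n(X,\cS(E)/p)=0$ for $n\ge2$.

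Finally, $R\Gamma(X,\cS(E))$ is computed by the global sections of the mapping fiber of $C^0\to\DR(E)$. These are $p$-adically complete and have no $p$-torsion. A cocycle $x$ of degree $n\ge2$ can be written $x=dy_0+px_1$ with $x_1$ a cocycle. Repeating this gives $x=d(\sum_j p^jy_j)$. This proves \ref{propA}, and hence Theorem \ref{thmA}.
\end{para}

\section{Quasi-projective schemes}\label{s:qp}

\begin{prop}\label{propB}
If $X$ is smooth and quasi-projective, then $H^n(X,\cS(-)/p)$ is effaceable for all $n\ge1$.
\end{prop}

Choose an immersion $X\to\bP^l_k$ which is an affine morphism. One exists because, after blowing up, the boundary of $X$ in a projective closure is the support of a Cartier divisor. Let $\bP$ be the formal projective $l$-space over $W$, with coordinates $x_0,\dots,x_l$ and Frobenius lifting $\sigma(x_i)=x_i^p$. Then $X$ is closed in an open formal subscheme $Y$ of $\bP$. We use this embedded situation throughout the section.

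The proposition follows from the next two lemmas. We prove the second in \ref{lattices}--\ref{pfB}.

\begin{lem}\label{three}
For each $D\in\cU(X)$ there is an inflation $D\to E$ which kills the kernel of $H^n(X,\cS(D)/p)\to H^n(X,M^0\DR(D)/p)$ for every $n$.
\end{lem}

\begin{proof}
Write $C^r=M^r\DR(D)$. Choose $a\ge1$ so large that $C^{1-a}=C^{-\infty}$, that $C^a=pC^{a-1}$, and that $p^{-a}\Phi:C^a\to\DR(D)$ is an isomorphism. Then $\psi_{-a}=p\psi_{1-a}$ and the inclusion $C^a\to C^{-\infty}$ vanish modulo $p$, while $\psi_a$ is a quasi-isomorphism.

Let $P$ be the constant $F$-crystal with base $e_0,e_1,e_2$ and
$$\varphi e_0=e_1,\qquad\varphi e_1=p^ae_2,\qquad\varphi e_2=p^{-a}e_0.$$
The fixed vector $e_0+e_1+p^ae_2$ defines a morphism $\one\to P$. It is an inflation, since the coefficient of $e_1$ is a retraction respecting both lattices. Put $E=D\otimes P$. Then $\cS(E)$ is the mapping fiber of
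$$C^0\oplus C^{-a}\oplus C^a\to(C^{-\infty})^3,\qquad
(u_0,u_1,u_2)\mapsto(u_0-\psi_au_2,\ u_1-\psi_0u_0,\ u_2-\psi_{-a}u_1).$$

A class in the kernel is the boundary of some $v\in H^{n-1}(X,C^{-\infty}/p)$. Its image in $H^n(X,\cS(E)/p)$ is the boundary of $(v,v,0)$. On cohomology modulo $p$, the displayed map takes $(0,v,-\psi_a^{-1}v)$ to $(v,v,0)$. So this boundary is zero.
\end{proof}

\begin{lem}\label{nyg}
The functor $H^n(X,M^0\DR(-)/p)$ is effaceable for $n\ge1$.
\end{lem}

\begin{para}\label{lattices}
Let $\La_0=\cO_\bP[y_0,\dots,y_l,\lambda_0,\dots,\lambda_l]$, bigraded by the degrees in $y$ and in $\lambda$. We declare the variables horizontal and fixed by $\sigma$, so that $\sigma^*\La_0=\La_0$. Let $Z\subset\bigoplus_i\cO_\bP\,y_i$ be the bundle of linear forms which vanish at the point $(x_0:\dots:x_l)$. Inside $\La_0[1/p]$, define two $\La_0$-algebras:

\medskip

$\La_1$ is generated by the divided powers of the sections of $Z$;

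$\La_2$ is generated by the divided powers of the sections of $p^{-1}\sigma^*Z$.

\medskip

\noindent
Let $\La_{i,\nu}$ be the part of $\La_i$ of bidegree $(\nu,\nu)$. We read the index $i$ modulo $3$.

By symmetry it is enough to compute on the chart $x_0=1$. For $1\le j\le l$ put
$$z_j=y_j-x_jy_0,\qquad z_j'=y_j-x_j^py_0,\qquad z_j''=y_j-x_j^{p^2}y_0.$$
For $|I|\le\nu$ and $|J|=\nu$ put $\mu=y_0^{\nu-|I|}\lambda^J$. We have the following bases.
\begin{equation}\label{table}
\begin{array}{ll@{\qquad\qquad}ll}
\sigma^*\La_{0,\nu}: & \mu\,z^I, & \La_{1,\nu}: & \mu\,z^{[I]},\\[3pt]
\sigma^*\La_{1,\nu}: & \mu\,(z')^{[I]}, & \La_{2,\nu}: & p^{-|I|}\mu\,(z')^{[I]},\\[3pt]
\sigma^*\La_{2,\nu}: & p^{-|I|}\mu\,(z'')^{[I]}, & \La_{0,\nu}: & \mu\,(z'')^I.
\end{array}
\end{equation}
Since $\nabla z_j=-y_0\,dx_j$ and $\nabla(z_j'/p)=-x_j^{p-1}y_0\,dx_j$, each $\La_{i,\nu}$ is stable under $\nabla$ and locally unipotent. So it defines a crystal on $\bP^l_k$.
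\end{para}

\begin{para}\label{Q}
The equalities $\sigma^*\La_{i,\nu}[1/p]=\La_{i+1,\nu}[1/p]$ define Frobenius structures on
$$\La_{0,\nu}\oplus\La_{1,\nu}\oplus\La_{2,\nu}\qquad\text{and}\qquad Q_\nu=\La_{0,\nu}\otimes\La_{1,\nu}\otimes\La_{2,\nu},$$
which permute the summands, or the factors, cyclically. In each row of \eqref{table}, corresponding members of the two bases differ by rational numbers. Hence both $F$-crystals are uniform.

Put $\theta=\sum_jy_j\lambda_j$. The section $\theta^\nu\otimes\theta^\nu\otimes\theta^\nu$ defines a morphism $\one\to Q_\nu$. In each row of \eqref{table}, evaluate at $y_0=1$, $\lambda=(1,0,\dots,0)$, and respectively $z=0$, $z'=0$, $z''=0$. This linear form takes $\theta^\nu$ to $1$ and is integral on both lattices of the row. The tensor product of the three forms shows, by \ref{exact}, that $\one\to Q_\nu$ is an inflation.

We pull all these objects back to $X$ without changing the notation.
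\end{para}

\begin{para}\label{span}
Fix $D\in\cU(X)$. For the uniform $F$-crystal $D\otimes(\La_{0,\nu}\oplus\La_{1,\nu}\oplus\La_{2,\nu})$, the filtrations $M^r$, $A^r$, $\fil^r$ and the map $\eta$ respect the decomposition into three summands. So \ref{recall}, \ref{seq} and \ref{sheaves} apply to each summand. We use the summand $D\otimes\La_{1,\nu}$, on whose Frobenius pullback $M^r$ is defined by the condition $\Phi x\in p^r(D\otimes\La_{2,\nu})_Y$.

The map $x\mapsto\theta^\nu\otimes x\otimes\theta^\nu$ preserves the filtrations $M^r$. Thus the map induced by the inflation $D\to D\otimes Q_\nu$ factors as
\begin{equation}\label{factor}
M^0\DR(D)\xrightarrow{\ \theta^\nu\ }M^0\DR(D\otimes\La_{1,\nu})\longrightarrow M^0\DR(D\otimes Q_\nu).
\end{equation}
Multiplication by $\theta$ makes the $\La_{i,\nu}$ into inductive systems, compatibly with $\Phi$. Put
$$\cA=\varinjlim_\nu(\La_{1,\nu})_X.$$
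This is the part of bidegree $(0,0)$ of the $\cO_X$-algebra $\La_{1,X}[1/\theta]$. By the second row of \eqref{table}, its Hodge filtration is induced by the ideals $\fil^r$ generated by the $z^{[I]}$ with $|I|\ge r$.
\end{para}

\begin{lem}\label{acyclic}
For every $r$, the complex of sheaves $\Fil^r(D_X\otimes\cA)$ is exact in positive degrees, and its $\cH^0$ has no higher cohomology on $X$.
\end{lem}

\begin{proof}
The first assertion is local. On the chart $x_0=1$, the element $\theta$ is a multiple of $y_0$ modulo the nil ideal $\fil^1$. So $y_0$ becomes invertible when $\theta$ is inverted. With $\xi_j=z_j/y_0$, we get
$$\La_{1,X}[1/\theta]=\bigl(\cO_X\langle\xi_1,\dots,\xi_l\rangle\otimes_kk[y_0^{\pm1},\lambda]\bigr)[1/\theta],\qquad\nabla\xi_j=-dx_j.$$
The elements $y_0$, $\lambda_j$, $\theta$ are horizontal, and the bigrading is compatible with $\nabla$ and with the filtration. It is therefore enough to treat $D_X\langle\xi_1,\dots,\xi_l\rangle$. After localizing and renumbering, $x_1,\dots,x_d$ are \'etale coordinates on $X$. Now apply \ref{poincare} to $E=D_X\langle\xi_{d+1},\dots,\xi_l\rangle$. This is quasi-nilpotent, being a union of successive extensions of copies of $D_X$.

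For the second assertion, let $\tilde X\subset X\times\bP^l_k$ be the open subset where $\sum_jx_j\lambda_j\ne0$, with projection $\pi:\tilde X\to X$. The corresponding open subset of $\bP^l_k\times\bP^l_k$ is the complement of an ample divisor, and $X\to\bP_k^l$ is affine. So $\tilde X$ is an affine scheme and $\pi$ is an affine morphism. We have
$$\cA/\fil^1\cA=\varinjlim_\nu\,\cO_X(\nu)\otimes_kk[\lambda]_\nu=\pi_*\cO_{\tilde X}.$$
The $p$-th power map of $\cA$ kills the divided power ideal $\fil^1\cA$. It therefore gives a homomorphism of $\cO_X$-algebras $\pi_*\cO_{\tilde X}\to F_*\cA$, whose image is horizontal. Thus $F_*\Fil^r(D_X\otimes\cA)$ is a complex of quasi-coherent $\pi_*\cO_{\tilde X}$-modules. Its $\cH^0$ is the direct image of a quasi-coherent sheaf on $\tilde X$, and so has no higher cohomology.
\end{proof}

\begin{para}\label{pfB}
We finish the proof of \ref{nyg}. Put
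$$C^r=\varinjlim_\nu M^r\DR(D\otimes\La_{1,\nu}),\qquad\bar C^r=C^r/pC^{r-1}.$$
By \ref{sheaves} and \ref{acyclic}, $H^n(X,\bar C^r)=0$ for all $n\ge1$ and all $r$. The same then holds for $\bar C^r/\bar C^{r+1}$.

The weights $|I|$ in the second row of \eqref{table} are non-negative for every $\nu$. Hence $C^r=C^{r+1}$ for $r\ll0$. Ascending induction with \eqref{seq1} shows that $C^r/C^{r+1}$ has no cohomology in positive degrees. By \eqref{seq2}, neither has $C^0/pC^0$.

Cohomology on $X$ commutes with these inductive limits. So a class in $H^n(X,M^0\DR(D)/p)$ with $n\ge1$ is killed by the first arrow of \eqref{factor} for some $\nu$, and hence by the inflation $D\to D\otimes Q_\nu$. This proves \ref{nyg}, and with it \ref{propB} and Theorem \ref{thmB}.
\end{para}

\section{Complements}\label{s:cpl}

\begin{para}
Let $X$ be smooth and proper, with a global embedded situation. For example, $X$ may be projective. Write $H^n_\crys(D)=H^n(X,\DR(D))_\Q$. This is a finite-dimensional vector space over $W[1/p]$, on which $\varphi$ is bijective. By \ref{S} we have an exact sequence
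\begin{equation}\label{rat}
H^{n-1}_\crys(D)\xrightarrow{1-\varphi}H^{n-1}_\crys(D)\to H^n(X,\cS(D))_\Q\to H^n_\crys(D)\xrightarrow{1-\varphi}H^n_\crys(D).
\end{equation}
\end{para}

\begin{prop}\label{crit}
Let $X$ be smooth and projective. Then $H^1_\crys$ is effaceable. The maps $c^n$ are bijective for all $n$ and $D$ if and only if $H^n_\crys$ is effaceable for all $n\ge2$.
\end{prop}

\begin{proof}
Suppose that $H^n(X,\cS(-))$ is effaceable for a given $n$. Choose a lattice $H$ in $H^n_\crys(D)$ and regard it as a constant uniform $F$-crystal. The identity $\iota\in H^n_\crys(D\otimes H^*)$ is fixed by $\varphi$. By \eqref{rat} it is killed by some inflation $D\otimes H^*\to E$. Tensor this inflation with $H$, and push it out along the evaluation map $D\otimes H^*\otimes H\to D$. The resulting inflation of $D$ kills every $x\in H^n_\crys(D)$, because $x$ is the image of $\iota\otimes x$. In view of \ref{eff}, this proves the first assertion and the ``only if'' part.

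Conversely, suppose $H^n_\crys$ is effaceable for all $n\ge1$. By \eqref{rat} and \ref{eff}, so is $H^n(X,\cS(-))_\Q$. By \ref{delta} all the $c^n\otimes\Q$ are bijective, and then so are the $c^n$ by \ref{thmB} (2).
\end{proof}

\begin{thm}\label{thmC}
(1) Let $X$ be a smooth connected curve. The maps $c^n$ are bijective for all $n$ and $D$ if and only if $X$ is not a projective curve of genus zero.

(2) If $X$ is an abelian variety, the maps $c^n$ are bijective for all $n$ and $D$.
\end{thm}

\begin{proof}
A non-projective curve is affine, and is covered by \ref{thmA}. In the other cases we use \ref{crit}. For a curve we may replace $k$ by its field of constants. For an abelian variety, note that effaceability of $H^n_\crys$ passes to retracts, since pullback is exact. By Zarhin's trick we may thus assume that $X$ is principally polarized.

In both cases $X$ now lifts to a smooth projective scheme over $W$, which is an abelian scheme in case (2). By Grothendieck's existence theorem a crystal gives an algebraic connection on the generic fiber, and $H^n_\crys$ is its de Rham cohomology.

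In genus zero all these connections are trivial. Every inflation $\one\to E$ then splits as a map of connections on the generic fiber, and cannot kill $H^2_\crys(\one)\ne0$.

In the remaining cases choose an inflation $\one\to U$ which kills $H^1_\crys(\one)$. We claim that $D\to D\otimes U^{\otimes j}$ kills $H^n_\crys(D)$ for $n\ge2$ and $j\gg0$. By the Lefschetz principle we may check this with local systems on a complex curve or abelian variety. Let $G$ be its fundamental group, and let $V$ be the representation given by $D$.

Let $\Pol_j$ be the space of polynomial functions of degree at most $j$ on $H_1(G,\C)$, with $G$ acting by translation. Then $\Pol_1$ is an extension of a trivial representation by $\C$. Since $H^1(G,\C)\to H^1(G,U)$ is zero, the map $\C\to U$ extends to $\Pol_1$. Hence $\C\to U^{\otimes j}$ extends to $\mathrm{Sym}^j\Pol_1=\Pol_j$. It is thus enough to show that $V\to V\otimes\Pol_j$ is zero on $H^n$ for large $j$.

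For a curve of positive genus, only $n=2$ occurs. Take $j$ with $\dim\Pol_j>\dim V$. Every non-zero subrepresentation of $\Pol_j$ contains the constants, so every $G$-map $\Pol_j\to V^*$ kills them. By Poincar\'e duality this is the claim.

For an abelian variety, $G=\Z^{2d}$, and it suffices to see that $H^n(G,V\otimes\C[t_1,\dots,t_{2d}])=0$ for $n>0$. By d\'evissage and the K\"unneth formula, this reduces to the surjectivity of $f(t)\mapsto\chi f(t+1)-f(t)$ on $\C[t]$, for $\chi\in\C^\times$.
\end{proof}

In the following examples $k$ is algebraically closed.

\begin{para}\label{exP1}
Theorem \ref{thmA} fails for $X=\bP^1$. Use the standard lifted situation. The complex $A^0\DR(\one(1))=[p\cO_Y\to\omega_Y^1]$ has cohomology $pW$ in degree $0$ and $W$ in degree $2$. The map $1-\varphi$ induces the bijection $1-p^{-1}\sigma:pW\to W$ in degree $0$, and $1-\sigma$ in degree $2$. So
$$H^2(X,\cS(\one(1)))=\Z_p,\qquad H^3(X,\cS(\one(1)))=0.$$
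For any $D$ we have $H^1_\crys(D)=0$, and $1-\varphi$ is surjective on $H^0_\crys(D)$. By \eqref{rat}, $\Ext^1(\one,D)_\Q=0$. Dimension shifting gives $\Ext^n(\one,D)_\Q=0$ for all $n\ge1$. Now \ref{thmB} (2) yields
$$\Ext^2(\one,\one(1))=0,\qquad\Ext^3(\one,\one(1))=\Q_p/\Z_p.$$
\end{para}

\begin{para}
Theorem \ref{thmB} does not extend to log smooth projective schemes. Let $X$ be $\bP^1$ with the log structure of the point $\infty$, with its standard lifted situation. The residue of an $F$-crystal at $\infty$ is nilpotent, since Frobenius pullback multiplies it by $p$. The affine line is simply connected in characteristic zero, so the residue is zero. Hence $\cU(X)=\cU(\bP^1)$, and $\Ext^2(\one,\one(1);\Z/p)=\Z/p$ by \ref{exP1}.

On the other hand, $\omega^1_Y\cong\cO_Y(-1)$ has no cohomology. The computation in \ref{exP1} now gives $R\Gamma(X,\cS(\one(1)))=0$.
\end{para}

\begin{para}
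Theorem \ref{thmB} does not extend to smooth complete varieties. Fujino and Payne \cite{FP} construct a smooth complete toric threefold $X$ with no non-trivial nef line bundle. Every morphism from $X$ to a projective scheme is therefore constant. The fan provides a lifted situation $Y$.

Let $D\in\cU(X)$. The geometric generic fiber of the toric lifting is simply connected, so $D_Y$ is a lattice in a trivial connection. It defines a morphism from the perfection of $X$ to the Witt vector affine Grassmannian. This Grassmannian is an inductive limit of perfections of projective varieties (\cite{BS} Theorem 1.1), so the morphism is constant. Thus the fibers of $D_Y$ at all Teichm\"uller points are one and the same lattice $H$. As $X$ is reduced, a section of $\cO_Y[1/p]$ which is integral at these points is integral. Hence $D_Y=H\otimes\cO_Y$.

It follows that $\cU(X)=\cU(\Spec k)$. By \ref{thmA} for $\Spec k$, all the groups $\Ext^n(\one,\one(1))$ vanish, and so does $\Ext^2(\one,\one(1);\Z/p)$.

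Now take a divisor which has non-zero degree on some curve. Its class in $H^2_\crys(\one(1))$ is non-zero and fixed by $\varphi$. By \eqref{rat}, $H^2(X,\cS(\one(1)))$ has non-zero image in the finitely generated $W$-module $H^2(X,\DR(\one))$, so it is not $p$-divisible. Thus $H^2(X,\cS(\one(1))/p)\ne0$.
\end{para}

\begin{para}
Two questions are left open. We have not classified the projective varieties of dimension at least two which satisfy the criterion \ref{crit}. We have also not compared $\Ext^n(\one,D)_\Q$ with extension groups in the category of all convergent $F$-isocrystals.
\end{para}

\end{document}
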